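\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title[Ergodicity of the stochastic shadow system]
{Invariant measures and pattern selection for the stochastic shadow Gierer-Meinhardt system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
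We study the shadow Gierer-Meinhardt system on an interval, with one Brownian motion acting on the inhibitor, for a range of exponents containing the classical ones. If $N$ Turing modes are unstable and none is neutral, there are exactly $2N+1$ ergodic invariant measures, and every solution converges in law. If $N\ge1$, every solution whose initial datum has no reflection symmetry almost surely becomes monotone in finite time.
\end{abstract}

\maketitle

\section{Introduction}
Most models of pattern formation go back to Turing's observation \cite{Tu} that diffusion can destabilise a homogeneous state. In the activator-inhibitor model of Gierer and Meinhardt \cite{GM} the inhibitor spreads much faster than the activator. When its diffusivity tends to infinity \cite{Ke,Nis}, it becomes a function of time alone and one arrives at the \emph{shadow system}
\begin{equation}\label{e:det}
\partial_tu=\Delta u-u+\frac{u^p}{\xi^q},\qquad
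\tau\dot\xi=-\xi+\frac{\overline{u^\alpha}}{\xi^\beta}.
\end{equation}
It is posed on a bounded domain of $\R^d$ with Neumann condition, the bar is the spatial average, and $\frac{p-1}{\alpha}<\frac q{\beta+1}$.

Solutions of \eqref{e:det} are global when $\frac{p-1}\alpha\le\frac2{d+2}$ \cite{LN,Ph}, and Li and Yip \cite{LY} showed that this bound cannot be improved in general. Much less is known about large times. On an interval, Ni, Pol\'a\v cik and Yanagida \cite{NPY} proved that a bounded solution of a shadow system which is \emph{linearly stable} is asymptotically homogeneous or eventually monotone. This does not determine the fate of a given initial datum.

Winter, Xu, Zhai and Zhang \cite{WXZZ} added random migration of the inhibitor, and proved global existence and a large deviation principle. They left open two problems about large times. One is ergodicity, which is hard because a single Brownian motion has to mix an infinite-dimensional system. The other is what the noise does to patterns and their bifurcations. The later papers \cite{LX,AKN} concern blow-up and global existence, and we know of no result on invariant measures for this system.

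We address both problems in one space dimension. Consider
\begin{equation}\label{e:SGM}
\begin{cases}
\partial_tu=u_{xx}-u+\dfrac{u^p}{\xi^q},\qquad 0<x<L,\\[2mm]
\dif\xi=\Big(-b\xi+\dfrac{\overline{u^\alpha}}{\xi^\beta}\Big)\dif t+\sigma\xi\,\dif B_t,\\[2mm]
u_x(t,0)=u_x(t,L)=0,\qquad u(0)=v,\quad \xi(0)=\zeta,
\end{cases}
\end{equation}
where $b,\sigma,q>0$, $\beta\ge0$ and $B$ is a standard real Brownian motion. The model of \cite{WXZZ} has $b=1$; rescaling $u$ and $\xi$ in \eqref{e:det} gives $b=1/\tau$. Throughout we assume
\begin{equation}\label{e:A}
1<p\le\alpha<3,\qquad \frac{p-1}\alpha<\frac q{\beta+1},\qquad
a:=b+\frac{\sigma^2}2>\frac{p-1}{\min\{q,\beta+1\}}.
\end{equation}
For $b=1$ and every $\sigma>0$ this covers both classical choices, $(p,q,\alpha,\beta)=(2,1,2,0)$ and $(2,4,2,4)$. For $\alpha=p$, the bound $p<3$ is the global existence condition of \cite{WXZZ}. If $q\le\beta+1$, the lower bound on $a$ is sharp (Remark \ref{r:sharp}). Put
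\[
\varrho_j=(j\pi/L)^2-(p-1),\qquad N=\#\{j\ge1:\varrho_j<0\}.
\]
Thus $N$ is the number of unstable Turing modes. We also assume throughout that $\varrho_j\ne0$ for all $j\ge1$, which excludes a discrete set of lengths.

The state space $E$ consists of the pairs $z=(v,\zeta)$ with $v\in C[0,L]$ strictly positive and $\zeta>0$. We write $Z_t=(u(t),\xi(t))$, and $P_t$ for the transition semigroup. Extend $v$ evenly to the circle $\T=\R/2L\mathbb Z$ and let $2L/k(v)$ be its minimal period, with $k(v)=\infty$ for constants. Let $\M_0$ be the set of states with $v$ constant. Let $\M_k^+$ (resp. $\M_k^-$) be the set of states with $k(v)=k$ and $v$ nonincreasing (resp. nondecreasing) on $[0,L/k]$.

\begin{thm}\label{t:main}
Under the above assumptions the following hold.
\begin{enumerate}
\item Eq. \eqref{e:SGM} has exactly $2N+1$ ergodic invariant probability measures: a measure $\mu_0$ carried by $\M_0$, and measures $\mu_k^\pm$ carried by $\M_k^\pm$ for $1\le k\le N$. Every invariant probability measure is a convex combination of these.
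\item Let $z\in E$ and $k=k(v)\le N$. Almost surely $Z_t$ enters $\M_k^+\cup\M_k^-$ in finite time. If $\vartheta$ is the probability that it enters $\M_k^+$, then
\[
P_t(z,\cdot)\to\vartheta\mu_k^++(1-\vartheta)\mu_k^-\quad\text{weakly as }t\to\infty.
\]
\item Let $z\in E$ and $k=k(v)>N$. Then $P_t(z,\cdot)\to\mu_0$ weakly, and almost surely
\[
\limsup_{t\to\infty}\frac1t\log\Big(\frac{\max u(t)}{\min u(t)}-1\Big)\le-\varrho_k.
\]
\end{enumerate}
\end{thm}

So the system is uniquely ergodic below the Turing threshold $L=\pi/\sqrt{p-1}$, and a pair of random patterns is born at each multiple of this length, whatever the strength of the noise within \eqref{e:A}. The condition $k(v)=1$ holds on an open dense set. For such data and $N\ge1$, every interior peak almost surely disappears. In contrast with \cite{NPY}, no stability of the solution is assumed.

The proof has three parts. First we build a piecewise linear Lyapunov function in logarithmic variables, and show that a burst of the activator contributes only a power of the logarithm of its size to the expansion rate of the flow. Next we prove mixing among monotone states by an asymptotic coupling. Using a H\"ormander condition for this purpose is due to Hairer and Mattingly \cite{HM}. The use of almost sure approximate controllability of the linearisation comes from Kuksin, Nersesyan and Shirikyan \cite{KNS}, and Punshon-Smith and Rosati \cite{PR} also apply the control only on a compact set. Our coupling needs only finitely many Cameron-Martin shifts. Finally we prove pattern selection with the zero number, using the reflection argument of Chen and Matano \cite{CM}. The new point there is that a solution can keep several peaks only if it anticipates the noise.

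These three parts occupy Sections 2, 3 and 4, and Theorem \ref{t:main} is proved at the end of Section 4. Section 5 lists what remains open.

\section{A priori estimates for the stochastic shadow Gierer-Meinhardt system}
\subsection{Preliminaries}
We work on $\T$. Let $G_t$ be the heat semigroup, $\|\cdot\|$ the $L^2$ norm, $\hat f_j$ the coefficient of $\re^{ij\pi x/L}$ in $f$, and $\osc f=\max f-\min f$. The coordinates $(\log v,\log\zeta)$ make $E$ a Banach space with norm $|z|=\max\{\|\log v\|_\infty,|\log\zeta|\}$. Sums and differences of states are taken in these coordinates. Write
\[
K=\xi^{-q},\quad V=Ku^{p-1},\quad m=\overline u,\quad \Gamma=\overline{Vu}/m,\quad S=\overline{u^\alpha}\,\xi^{-\beta-1}.
\]
By It\^o's formula, \eqref{e:SGM} is the case $\omega=B$ of
\begin{equation}\label{e:path}
u_t=u_{xx}-u+Ku^p,\qquad(\log\xi-\sigma\omega)'=-a+S,
\end{equation}
which makes sense for every continuous path $\omega$ with $\omega(0)=0$. Note that $(\log m)'=-1+\Gamma$ and $\min V\le\Gamma\le\max V$.

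We use the following standard facts on semilinear parabolic equations \cite{He}. The local solution $Z_t=\Phi_t(z,\omega)$ is $C^1$ in $(z,\omega)$, with the uniform norm on paths. For $t>0$, $D_z\Phi_t$ is compact, $\Phi_t$ is continuous into $C^2\times\R$, and all $x$-derivatives of $u$ exist and are $C^1$ in $t$. If $|Z_s|\le M$ on $[t-1,t]$, then $\|u(t)\|_{C^3}\le C(M)$. The classes $\M_0,\M_k^\pm$ are invariant, and in $\M_1^+$ we have $u_x<0$ on $(0,L)$ for $t>0$.

The function $K$ can be used as a control. Indeed, let $K>0$ be continuous with $K(0)=\zeta^{-q}$, and let the first equation of \eqref{e:path} have a bounded solution on $[0,t]$. Then the second equation defines a path $\omega$ producing this $K$, and every uniform neighbourhood of $\omega$ has positive Wiener measure.

For two solutions driven by the same path we have
\begin{equation}\label{e:lip}
|Z_t-Z_t'|\le|z-z'|\exp\Big(C_0\int_0^t(\|V\|_\infty+S)\,\dif s\Big)
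\end{equation}
whenever the right side is at most $1$; here $V,S$ belong to $Z$. This follows from the maximum principle for $(\log u)_t=(\log u)_{xx}+(\log u)_x^2-1+V$, since $|V'-V|\le CV|Z-Z'|$ and $|S'-S|\le CS|Z-Z'|$ while $|Z-Z'|\le1$.

\subsection{A Lyapunov function}
Let $R=\overline{u^3}/m^3\ge1$.

\begin{lem}\label{l:lyap}
There is a continuous function $\Psi$ on $E$, bounded above and below by positive multiples of $|\log\xi|+|\log m|+\log R$, such that for every path, as long as the solution exists,
\begin{equation}\label{e:lyap}
\Psi(Z_t)\le(\Psi(z)-ct)^++C\Big(1+\sup_{s\le t}|\omega(s)|\Big).
\end{equation}
The constants $c,C>0$ do not depend on $t,z,\omega$.
\end{lem}

\begin{proof}
{\bf (Step 1)} Put $y=(y_1,y_2)=(\log\xi,\log m)$ and
\[
f=(p-1)y_2-qy_1,\qquad g=\alpha y_2-(\beta+1)y_1 .
\]
Since $1<p\le\alpha<3$, H\"older's inequality gives
\begin{equation}\label{e:GS}
\re^f\le\Gamma\le\re^fR^{\frac{p-1}2},\qquad\re^{g-f}\Gamma\le S\le\re^gR^{\frac{\alpha-1}2}.
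\end{equation}
Let $D=\overline{uu_x^2}/\overline{u^3}$ and $h=\|u\|_\infty/m$. From
$\|u\|_\infty^3\le\overline{u^3}(1+3L\sqrt D)$ and $\overline{u^3}\le m\|u\|_\infty^2$ we get $\sqrt R\le h\le1+3L\sqrt D$. Hence
\begin{equation}\label{e:R}
(\log R)'\le-6D+3\re^fh^{p-1}\le C-cR+C\re^{2f/(3-p)}.
\end{equation}

{\bf (Step 2)} In the $y$-plane consider the points
\[
A_1=(1-p,-q),\qquad A_2=(1-p,r),\qquad A_3=s(\alpha,\beta+1).
\]
By \eqref{e:A}, $f=0>g$ at $A_1$ and $g=0>f$ at $A_3$. The side $A_1A_3$ has slope $1/j$, where $j=\frac{s\alpha+p-1}{s(\beta+1)+q}$. This is increasing in $s$, and it equals $(p-1)/\min\{q,\beta+1\}$ at
\[
s_*=\frac{(p-1)(q-\beta-1)^+}{(\beta+1)(\alpha-p+1)}.
\]
Fix $s>s_*$ with $j<a$, and take $r>0$ slightly smaller than $s(\beta+1)$. Then $A_2A_3$ has slope in $(0,1/a)$, we have $g>f>0$ at $A_2$, and the origin is inside the triangle.

Now move $A_1$ slightly up, $A_2$ slightly left and $A_3$ slightly down. The new triangle is $\{\max(\ell_1,\ell_2,\ell_3)\le1\}$, where $\ell_1,\ell_2,\ell_3$ are positive multiples of
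\[
y_1-jy_2,\qquad-y_1-j'y_2,\qquad y_2-j''y_1,
\]
with $0<j<a$, $j'>0$ and $0<j''<1/a$. Let $C_1=2/(3-\alpha)$. By convexity there is $\delta>0$ such that
\begin{equation}\label{e:sides}
g+C_1f^+\le-\delta\ \text{ on }A_1A_3,\quad f\ge\delta\ \text{ on }A_1A_2,\quad g-f\ge\delta\ \text{ on }A_2A_3.
\end{equation}
Define
\[
\Psi=\max\{\ell_1,\ell_2,\ell_3,\ell_4\},\qquad \ell_4=\frac2\delta\big(\log R-C_1\max\{0,f,g\}\big).
\]
It has the stated size.

{\bf (Step 3)} Fix $t$ and let $w=\sup_{s\le t}|\omega(s)|$. A tilde means that $y_1$ is replaced by $y_1-\sigma\omega$. This changes $f,g,\Psi$ by at most $Cw$, and $\tilde y'=(-a+S,-1+\Gamma)$. The function $\tilde\Psi$ is locally Lipschitz for positive times, and almost everywhere its derivative is that of an active linear piece. We claim that $\tilde\Psi'\le-c$ where $\tilde\Psi\ge C(1+w)$, with $C$ large. This implies \eqref{e:lyap}.

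If $\ell_1$ is active, then $\tilde g+C_1\tilde f^+\le-\delta\tilde\Psi$ by \eqref{e:sides}, and $\tilde\ell_4\le\tilde\Psi$. So $\log S\le g+\log R\le-\delta\tilde\Psi/2+Cw$. Thus $S$ is small and $(\tilde y_1-jy_2)'\le j-a+S\le-c$.

If $\ell_2$ is active, then $\Gamma\ge\re^{\delta\tilde\Psi-Cw}$ is large and $(-\tilde y_1-j'y_2)'\le a+j'-j'\Gamma\le-c$.

If $\ell_3$ is active, then $S/\Gamma\ge\re^{\delta\tilde\Psi-Cw}\ge1/j''$, so $(y_2-j''\tilde y_1)'\le-1+aj''<0$.

If $\ell_4$ is active, then \eqref{e:GS}, \eqref{e:R} and Young's inequality give
\[
\tfrac\delta2\tilde\Psi'\le(\log R)'+C(1+S+\Gamma)\le-cR+C\re^{C_1\max\{0,f,g\}}.
\]
In this case $R\ge\re^{\delta\tilde\Psi/2-Cw}\re^{C_1\max\{0,f,g\}}$, so the right side is at most $-1$.
\end{proof}

We have $\|G_s\|_{L^1\to L^\infty}\le Cs^{-1/2}$ for $s\le1$, $\overline{u^p}\le m^pR$, and $u(t)\ge\re^{-1}G_1u(t-1)\ge c\,m(t-1)$. So Duhamel's formula gives
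\begin{equation}\label{e:sup}
|Z_t|\le C\Big(1+|z|\mathbf 1_{\{t<1\}}+\sup_{(t-1)^+\le s\le t}\Psi(Z_s)\Big).
\end{equation}
In particular, solutions are global for every path.

\subsection{Estimates for large times}
The bound on $\|V\|_\infty$ given by \eqref{e:sup} is exponential in $\Psi$, which is too weak for \eqref{e:lip}. We improve it with a universal bound of the kind studied in \cite{PQS}.

\begin{lem}\label{l:univ}
If $t_1-t_0\le1$ and $\max K\le A\min K$ on $[t_0,t_1]$, then
$\|V(t)\|_\infty\le C_A/\min\{t-t_0,t_1-t\}$ on $(t_0,t_1)$.
\end{lem}

\begin{proof}
Absorb the term $-u$ into $K$, rescale, and enlarge $A$. It then suffices to bound $\|u(0)\|_\infty$ for a bounded positive solution of $u_t=u_{xx}+Ku^p$ on $[-1,1]\times\R$ with $A^{-1}\le K\le A$.

For $s\in[-1,0]$, Jensen's inequality shows that $F(r)=G_{s+1-r}u(r)(x)$ satisfies $F'\ge A^{-1}F^p$ on $(s,s+1)$. Since $F$ stays finite, $G_1u(s)\le C$. Comparing Gaussian kernels, we get $G_hu(s)\le C_2h^{-1/2}$ for $h\le1$. So $y(t)=\|u(t)\|_\infty$ satisfies
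\[
y(t)\le C_2h^{-1/2}+2AC_2h^{1/2}\sup_{[t-h,t]}y^{p-1},\qquad-1\le t-h<t\le0.
\]
Let $t$ maximise $(1+t)^{1/2}y(t)$ on $[-1,0]$, and take $h=4C_2^2/y(t)^2$. If $h>(1+t)/2$, the maximum is at most $\sqrt8\,C_2$. Otherwise $y\le\sqrt2\,y(t)$ on $[t-h,t]$. Then $y(t)\le y(t)/2+Cy(t)^{p-2}$, and $y(t)\le C$ because $p<3$.
\end{proof}

For $t\ge1$ let $\mathcal V(t)$ be the least $M\ge1$ such that $\|V\|_\infty\le M$ on $[t-1/M,t]$. Extend $B$ to a two-sided Brownian motion.

\begin{proposition}\label{p:H}
There are $T\ge1$ and a stationary ergodic sequence $H_n\ge1$ of functionals of $B$, with $\E H_0<\infty$ and $|H_{n+1}-H_n|\le1$, such that the following hold for every $z\in E$. Here $I_n=[nT,(n+1)T]$.
\begin{enumerate}
\item $\sup_{I_n}|Z_t|\le H_n+C|z|$ for all $n\ge0$.
\item Almost surely, for all large $n$, $\sup_{I_n}|Z_t|\le H_n$ and $\int_{I_n}(\mathcal V+S)\,\dif t\le H_n$.
\end{enumerate}
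\end{proposition}

\begin{proof}
With $c,C$ from \eqref{e:lyap}, let $\kappa_n=C(1+\sup_{I_n}|B_t-B_{nT}|)$. Choose $T$ so large that $\E\kappa_0<cT$. The stationary sequence
\[
W_n=\sup_{j\ge1}\big(\kappa_{n-1}+\dots+\kappa_{n-j}-(j-1)cT\big)
\]
has all moments and satisfies $W_{n+1}=(W_n-cT)^++\kappa_n$. By \eqref{e:lyap} and induction,
\[
\Psi(Z_{nT})\le\max\Big\{W_n,\ \Psi(z)+\sum_{i=0}^{n-1}(\kappa_i-cT)\Big\}.
\]
The sum is at most $W_n$ and tends to $-\infty$. By \eqref{e:lyap} and \eqref{e:sup}, statement (1) and the first bound in (2) therefore hold with $H_n^0=C(W_{n-1}+W_n+\kappa_{n-1}+\kappa_n)$ in place of $H_n$.

Let $n$ be large. By \eqref{e:path}, $\int_{I_n}S\le CH_n^0$. Cut $I_n$ into pieces of length at most $1$ on which $\int S\le1$ and $B$ oscillates by at most $1$. This takes at most $C(H_n^0+\nu_n)$ pieces, where $\nu_n$ counts the successive displacements of $B$ by $1/2$ in $I_n$ and has all moments. On each piece $[t_0,t_1]$, $K$ varies by a bounded factor. Lemma \ref{l:univ} then gives
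\[
\mathcal V(t)\le\min\Big\{\frac C{t-t_0}+\frac C{t_1-t},\ \re^{C(H^0_{n-1}+H_n^0)}\Big\}.
\]
Hence $\int_{I_n}(\mathcal V+S)\le H_n^1:=C(H_n^0+\nu_n)(H_{n-1}^0+H_n^0)$. Finally take $H_n=\sup_{j\in\mathbb Z}(H^1_{n+j}-|j|)$.
\end{proof}

It follows that the laws of $Z_t$, $t\ge1$, are tight, and that $|Z_t|=o(t)$ almost surely. Moreover $Z_{nT}$ lies in a compact set depending only on $M$ when $n$ is large and $H_n\le M$. We write $\F_t$ for the filtration of $B$. By \emph{L\'evy's law} we mean the following form of martingale convergence: if $\eta_n\to\eta$ almost surely and boundedly, and $\eta$ is $\F_\infty$-measurable, then $\E[\eta_n|\F_{nT}]\to\eta$ almost surely.

\begin{rem}\label{r:sharp}
If $qa<p-1$ there is no invariant probability measure on $E$. Indeed, $\xi(t)\ge\zeta\re^{-at+\sigma B_t}$, so by comparison
\[
(\re^t\|u(t)\|_\infty)^{1-p}\ge\|v\|_\infty^{1-p}-(p-1)\zeta^{-q}\int_0^\infty\re^{(qa-p+1)s-q\sigma B_s}\dif s .
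\]
The integral is a multiple of an inverse Gamma variable \cite{Du}, so it is arbitrarily small with positive probability. Thus $u\to0$ with positive probability from every state, which is incompatible with Poincar\'e recurrence.
\end{rem}

\section{Ergodicity of monotone and homogeneous solutions}
\subsection{Mixing results and the method}
In this section $\M$ denotes either $\M_0$, or $\M_1^+$ when $N\ge1$.

\begin{thm}\label{t:mix}
There is a unique invariant probability measure $\mu$ carried by $\M$, and $P_t(z,\cdot)\to\mu$ weakly for every $z\in\M$. For bounded Lipschitz $f$, $P_{nT}f\to\mu(f)$ uniformly on compact subsets of $\M$.
\end{thm}

We write $\mu_0$ and $\mu_1^+$ for these two measures.

\begin{thm}\label{t:short}
If $N=0$, then for every $z\in E$ we have $P_t(z,\cdot)\to\mu_0$ weakly, and $\limsup t^{-1}\log\osc\log u(t)\le-\varrho_1$ almost surely.
\end{thm}

Theorem \ref{t:mix} will follow from recurrence, from the existence of a state which can be approached from everywhere, and from the next proposition.

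\begin{proposition}\label{p:equi}
For $z\in\M$ and bounded Lipschitz $f$, we have $\sup_n|P_{nT}f(z)-P_{nT}f(z')|\to0$ as $z'\to z$ in $\M$.
\end{proposition}

\subsection{Recurrence and controllability}
In $\M_1^+$ we have $\hat u_1=\overline{u\cos(\pi x/L)}>0$, and $Ku^p-p(\min V)u$ is nonincreasing on $[0,L]$. Hence
\begin{equation}\label{e:u1}
(\log\hat u_1)'\ge-1-(\pi/L)^2+p\min V.
\end{equation}

\begin{lem}\label{l:rec}
There are a compact set $\K\subset\M$ and $\theta>0$ such that, for every $z\in\M$, the set $\{n:Z_{nT}\in\K\}$ almost surely has lower density at least $\theta$.
\end{lem}

\begin{proof}
For $\M_0$ this follows from Proposition \ref{p:H} and Birkhoff's theorem. In $\M_1^+$, \eqref{e:u1} gives $(\log(\hat u_1/m^p))'\ge|\varrho_1|-p\osc V$, while $\log(\hat u_1/m^p)\le o(t)$. So $J_n=\int_{I_n}\osc V\,\dif t$ satisfies
\[
\liminf_{n\to\infty}\frac1n\sum_{i<n}J_i\ge\delta:=T|\varrho_1|/p.
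\]
Also $J_n\le H_n$ for large $n$. Choose $M$ with $\E[H_0;H_0>M]\le\delta/4$. Comparing $Z$ with a homogeneous solution in \eqref{e:lip}, we find $\eta>0$ such that $J_n\le\delta/4$ when $n$ is large, $H_n\le M$ and $\osc\log u(nT)<\eta$. Hence the set of $n$ with $H_n\le M$ and $\osc\log u(nT)\ge\eta$ has lower density at least $\delta/(2M)$. For large such $n$, $Z_{nT}$ lies in a fixed compact subset of $\M_1^+$.
\end{proof}

We use the following theorem of Yagasaki \cite{Ya}; see also \cite{NA}. For $p>1$, the minimal period of the positive periodic solutions of $W''-W+W^p=0$ increases strictly with the energy, from $2\pi/\sqrt{p-1}$ to $\infty$. So the only positive Neumann solution on $(0,L)$ is $W=1$ if $N=0$, and there is exactly one nonconstant decreasing solution if $N\ge1$.

\begin{lem}\label{l:reach}
There is $z_*\in\M$ such that for every $z\in\M$ some path $\omega$ satisfies $\Phi_t(z,\omega)\to z_*$ in $C^2\times\R$ as $t\to\infty$. If $N=0$, every $z\in E$ can be steered in this way to the point $z_*\in\M_0$.
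\end{lem}

\begin{proof}
Use the feedback $K=\kappa(t)/\overline{u^{p+1}}$, where $\kappa$ moves continuously from $\zeta^{-q}\overline{v^{p+1}}$ to $1$ in a short time and then stays equal to $1$. From then on $u$ follows the $L^2$ gradient flow of
\[
\tfrac12\overline{u_x^2+u^2}-\tfrac1{p+1}\log\overline{u^{p+1}}.
\]
On a sublevel set of this functional, $\|u\|_{H^1}$ is bounded and $\overline{u^{p+1}}$ is bounded below. So the orbit is global, bounded away from zero and precompact in $C^2$. Its limit points are equilibria, that is, functions $W/(\overline{W^{p+1}})^{1/2}$ with $W$ a positive Neumann solution of the above equation.

In $\M_0$, and in $E$ when $N=0$, there is only one equilibrium. In $\M_1^+$ the connected limit set is either the constant or the decreasing equilibrium. Convergence to the constant would give $V\to1$, and then $\hat u_1\to\infty$ by \eqref{e:u1}, which is impossible.
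\end{proof}

Call a path \emph{rough} if it is not $C^1$ on any interval. Brownian paths are almost surely rough. When $\M=\M_0$, all derivatives below are taken within the plane $\M_0$.

\begin{lem}\label{l:dense}
If $z\in\M$ and $\omega$ is rough, the vectors $D_\omega\Phi_T(z,\omega)g$, with $g\in C^1[0,T]$ and $g(0)=0$, are dense in $E$ (in $\M_0$ if $\M=\M_0$).
\end{lem}

\begin{proof}
The variations $\phi$ of $u$ and $\chi$ of $\log\xi$ vanish at $t=0$ and solve
\[
\phi_t=\phi_{xx}+(pV-1)\phi-q\chi Ku^p,\qquad
\chi'=\alpha\xi^{-\beta-1}\overline{u^{\alpha-1}\phi}-(\beta+1)S\chi+\sigma g'.
\]
Every $\chi\in C^1[0,T]$ with $\chi(0)=0$ arises from some $g$. Suppose that an even measure $\nu$ and a number $\nu_0$ annihilate all pairs $(\phi(T),\chi(T))$. Let $\psi$ solve $-\psi_t=\psi_{xx}+(pV-1)\psi$ with $\psi(T)=\nu$. Then
$\nu_0\chi(T)=q\int_0^T\chi K\langle\psi,u^p\rangle\dif t$ for all such $\chi$. So $\nu_0=0$ and $\langle\psi,u^p\rangle=0$ on $(0,T)$. This settles the case $\M_0$, where $\psi$ is constant in $x$.

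In $\M_1^+$ we use $\frac{\dif}{\dif t}\langle\psi,f\rangle=\langle\psi,\mathcal Df\rangle$, where $\mathcal Df=f_t-f_{xx}+f-pVf$. A direct calculation gives
\begin{align*}
\mathcal D(u^p)&=(1-p)u^p-p(p-1)u^{p-2}u_x^2,\\
\mathcal D(u^ru_x^2)&=(r+p)Ku^{r+p-1}u_x^2+F_r(u,u_x,u_{xx}),
\end{align*}
with $F_r$ smooth and independent of $K$. The first line gives $\langle\psi,u^{p-2}u_x^2\rangle=0$. If $\langle\psi,u^ru_x^2\rangle=0$ on $(0,T)$ and $r\ge p-2$, the second line gives
\[
(r+p)K\langle\psi,u^{r+p-1}u_x^2\rangle=-\langle\psi,F_r\rangle .
\]
Both brackets are $C^1$ in $t$, while $K$ is not $C^1$ on any interval. So the bracket on the left vanishes identically. By induction, $\psi u^{p-2}u_x^2$ is orthogonal to all polynomials in $u^{p-1}$. Since $u_x<0$ on $(0,L)$, these polynomials are dense in $C[0,L]$. Hence $\psi=0$ and $\nu=0$.
\end{proof}

\subsection{Proof of Proposition \ref{p:equi}}
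Let $\mathbb W$ be Wiener measure on $[0,T]$, and let $\K$ be as in Lemma \ref{l:rec}.

\begin{lem}\label{l:couple}
For every $\e>0$ there are $r,C>0$ with the following property. For $z\in\K$ one can construct $\omega$ with law $\mathbb W$ and an event $\mathcal G$ with $\PP(\mathcal G)\ge\frac12$, and then, for each $z'\in\M$ with $d=|z-z'|\le r$, a path $\omega'$ such that:
\begin{enumerate}
\item the law of $\omega'$ is within $Cd$ of $\mathbb W$ in total variation;
\item $|\Phi_T(z,\omega)-\Phi_T(z',\omega')|\le\e d$ on $\mathcal G$, and $\omega'=\omega$ off $\mathcal G$.
\end{enumerate}
The construction is measurable in $(z,z')$.
\end{lem}

\begin{proof}
By compactness it suffices to treat $z$ near a fixed $z_0\in\K$. Let $\omega_0$ be rough. The operator $D_z\Phi_T(z_0,\omega_0)$ is compact. By Lemma \ref{l:dense} there is thus a finite set of $C^1$ paths such that, for each unit vector $h$, one of them satisfies $|D_z\Phi_Th+D_\omega\Phi_Tg|\le\e/2$ at $(z_0,\omega_0)$. Since $\Phi_T$ is $C^1$, the same $g$ satisfies
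\begin{equation}\label{e:contr}
|\Phi_T(z+dh,\omega+dg)-\Phi_T(z,\omega)|\le\e d
\end{equation}
for $(z,\omega)$ near $(z_0,\omega_0)$ and $d$ small, uniformly in $h$.

Take a compact set of rough paths of measure at least $\frac12$, and cover it by finitely many of these neighbourhoods $U_1,\dots,U_l$. Choose Lipschitz functions $\chi_i\ge0$ supported in $U_i$, whose sum is at most $1$ and equals $1$ on the compact set. Put $\chi_0=1-\sum_{i\ge1}\chi_i$. Given $\omega$, draw an index $i$ with probability $\chi_i(\omega)$, and let $\mathcal G=\{i\ne0\}$. Write $z'=z+dh$. Let $g_0=0$, let $g_i$ be the first path on the list for $U_i$ which suits $h$, and set $\omega'=\omega+dg_i$.

Then (2) follows from \eqref{e:contr}. The law of $\omega'$ has density $\sum_i\chi_i(\cdot-dg_i)\rho_i$ with respect to $\mathbb W$, where $\rho_i$ is the Cameron-Martin density of the shift $dg_i$. This is within $Cd$ of $\sum_i\chi_i=1$ in $L^1(\mathbb W)$, which proves (1).
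\end{proof}

\begin{proof}[Proof of Proposition \ref{p:equi}]
Choose $\e$ with $\frac\theta2\log\frac1\e>C_0\E H_0+1$, and let $\eta\le\min\{r,1\}$. Run $Z$ from $z$. For each $n$ with $Z_{nT}\in\K$, draw the event $\mathcal G_n$ of Lemma \ref{l:couple} for the increments of $B$ on $I_n$. For the other $n$, let $\mathcal G_n$ be empty. By Lemma \ref{l:rec} and the martingale law of large numbers, the events $\mathcal G_n$ occur with lower density at least $\theta/2$. Put
\[
\Theta_n=C_0\int_{I_n}(\|V\|_\infty+S)\,\dif t,\qquad
\Sigma_n=\sum_{i<n}(\Theta_i+1+\mathbf 1_{\mathcal G_i}\log\e).
\]
By Proposition \ref{p:H}, $\limsup\Sigma_n/n<0$ and $\Theta_n=o(n)$. So $\Sigma^*=\sup_n(\Sigma_n+\Theta_n)$ is almost surely finite. It does not depend on $z'$.

Now construct $Z'$ from $z'$, and write $d_n=|Z_{nT}-Z'_{nT}|$. If $Z_{nT}\in\K$ and $d_n\le\eta\re^{-n}$, drive $Z'$ on $I_n$ by the path $\omega'$ of Lemma \ref{l:couple}. Otherwise drive it by the increments of $B$. Given the past, the law of the $n$-th block of the noise of $Z'$ is within $C\eta\re^{-n}$ of $\mathbb W$. So the law of its whole noise is within $2C\eta$ of Wiener measure.

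On the event $\{d_0\le\eta\re^{-\Sigma^*}\}$, Lemma \ref{l:couple}, \eqref{e:lip} and induction give $d_n\le d_0\re^{\Sigma_n-n}\le\eta\re^{-n}$ for all $n$. Therefore
\[
\sup_n|P_{nT}f(z)-P_{nT}f(z')|\le C_f\big(\eta+\PP(\re^{\Sigma^*}|z-z'|>\eta)\big),
\]
with $C_f$ independent of $\eta$. Let $z'\to z$, and then $\eta\to0$.
\end{proof}

\subsection{Proofs of the mixing theorems}
\begin{proof}[Proof of Theorem \ref{t:mix}]
A limit point of the averages $\frac1n\sum_{i\le n}P_{iT}(z,\cdot)$ is $P_T$-invariant, and gives mass at least $\theta$ to $\K$. Since $\M$ is an invariant set, the normalised restriction $\mu$ of this limit to $\M$ is also $P_T$-invariant.

Let $Z,Z'$ be independent solutions started from $z\in\M$ and from $\mu$. Let $U$ be a neighbourhood of $z_*$, and let $n_U$ be the first $n$ with $Z_{nT},Z'_{nT}\in U$. Take a compact set $\K'\subset\M$. Almost surely $Z_{nT}\in\K$ infinitely often, and $Z'$ is stationary and independent of $Z$. So $(Z_{nT},Z'_{nT})$ visits $\K\times\K'$ infinitely often with probability at least $\mu(\K')$. By Lemma \ref{l:reach} and compactness, the probability of reaching $U\times U$ is bounded below on $\K\times\K'$. L\'evy's law gives $\PP(n_U<\infty)\ge\mu(\K')$, and hence $n_U<\infty$ almost surely.

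The strong Markov property now yields
\[
\limsup_{n\to\infty}|P_{nT}f(z)-\mu(f)|\le\sup_{z_1,z_2\in U\cap\M}\sup_n|P_{nT}f(z_1)-P_{nT}f(z_2)|.
\]
By Proposition \ref{p:equi}, the right side tends to $0$ as $U$ shrinks, and the convergence is uniform on compact sets. Thus $\mu$ is the only $P_T$-invariant probability measure on $\M$, so $\mu P_s=\mu$ for all $s$. Convergence along real times follows from tightness and the joint continuity of $(s,z)\mapsto P_sf(z)$.
\end{proof}

For nonconstant $u$ put
\[
\varphi=\|u_x\|/m^p,\qquad\Lambda=\|u_{xx}\|^2/\|u_x\|^2\ge(\pi/L)^2 .
\]
Since $(u_x)_t=(u_x)_{xx}+(pV-1)u_x$, we have
\begin{equation}\label{e:phi}
|(\log\varphi)'+\Lambda-(p-1)|\le p\osc V.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:short}]
We have $\osc V\le C\|V\|_\infty\|u_x\|/m$. So \eqref{e:phi} gives
\[
\varphi'\le-\varrho_1\varphi+Cm^{p-1}\|V\|_\infty\varphi^2.
\]
Hence $\varphi(t)\le2\varphi(0)\re^{-\varrho_1t}$ for all $t$, provided that
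\[
2C\varphi(0)\int_0^\infty\re^{-\varrho_1t}m^{p-1}\|V\|_\infty\dif t\le1 .
\]
By Proposition \ref{p:H}(1), for $z$ in a bounded set the integral is dominated by one finite random variable. So the tail event $A=\{\limsup t^{-1}\log\varphi\le-\varrho_1\}$ has probability at least $\frac12$ from a $C^2\times\R$ neighbourhood of $z_*\in\M_0$. By Lemma \ref{l:reach}, its probability is bounded below on every compact set. Since $Z_{nT}$ returns to a compact set infinitely often, L\'evy's law gives $\PP(A)=1$. As $|Z_t|=o(t)$, the rate for $\osc\log u$ follows.

Let $\nu$ be a weak limit of $P_{t_i}(z,\cdot)$ with $t_i\to\infty$. For each $n$ we have $\nu=\nu_nP_{nT}$, where $\nu_n$ is a limit point of $P_{t_i-nT}(z,\cdot)$. The measures $\nu_n$ form a tight family and are carried by $\M_0$. By the uniform convergence in Theorem \ref{t:mix}, $\nu=\mu_0$.
\end{proof}

\section{Pattern selection}
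\subsection{Selection result and the method}
\begin{thm}\label{t:sel}
If $N\ge1$ and $k(v)=1$, then almost surely $Z_t\in\M_1^+\cup\M_1^-$ for all large $t$.
\end{thm}

Fix a typical path. Call a sequence $t_i=n_iT\to\infty$ \emph{regular} if $H_{n_i}$ is bounded. Such sequences exist by Birkhoff's theorem. By Proposition \ref{p:H} and $|H_{n+1}-H_n|\le1$, along a subsequence $\xi(t_i)\to\zeta_\infty$ and $u(t_i+\cdot)\to U$ in $C_{\rm loc}(\R;C^2)$. The limit solves $U_t=U_{xx}-U+K_\infty(t)U^p$, where $K_\infty$ is a locally bounded weak-$*$ limit of $K(t_i+\cdot)$. We call $U(0)$ a \emph{limit profile}.

Let $A_{\exp}$ be the event $\limsup t^{-1}\log\|u_x(t)\|<0$. Theorem \ref{t:sel} is an immediate consequence of the next three propositions, in which its hypotheses are assumed.

\begin{proposition}\label{p:1}
Almost surely, if all limit profiles are constant, then $A_{\exp}$ occurs.
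\end{proposition}

\begin{proposition}\label{p:2}
$\PP(A_{\exp})=0$.
\end{proposition}

\begin{proposition}\label{p:3}
Almost surely, if some limit profile is nonconstant, then $Z_t$ enters $\M_1^+\cup\M_1^-$.
\end{proposition}

\subsection{The zero number}
The function $u_x$, and the difference of any two translates or reflections of $u$, solve equations on $\T$ of the form
\begin{equation}\label{e:lin}
\phi_t=\phi_{xx}+\Pi(t,x)\phi,\qquad\Pi\text{ locally bounded}.
\end{equation}
We use Angenent's theorem \cite{An}. For a nontrivial solution of \eqref{e:lin} on an open time interval, the number $\#\phi(t)$ of zeros is finite and nonincreasing, and it drops strictly across each time at which $\phi$ has a multiple zero. So $\#\phi(t)$ eventually equals an even number $\#_\infty\phi$, and the zeros are then simple.

Suppose that multiples of $\phi(t_i+\cdot)$ converge in $C_{\rm loc}(\R;C^1)$ to a nontrivial solution $\phi_\infty$ of an equation of the form \eqref{e:lin}. Then
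\begin{equation}\label{e:limzero}
\phi_\infty(t)\text{ has exactly $\#_\infty\phi$ zeros, all simple, for every }t\in\R.
\end{equation}
Indeed, $\#\phi_\infty(t)=\#_\infty\phi$ at the dense set of times where the zeros of $\phi_\infty$ are simple, so no drop can occur.

For a solution of \eqref{e:lin} put $\Lambda_\phi=\|\phi_x\|^2/\|\phi\|^2$ and $X=\|\phi_{xx}+\Lambda_\phi\phi\|/\|\phi\|$. As in \cite{AN}, differentiation gives
\begin{equation}\label{e:freq}
\Lambda_\phi'\le-2X^2+2X\|\Pi\|_\infty\le-X^2+\|\Pi\|_\infty^2,
\end{equation}
and any function of $t$ alone may be subtracted from $\Pi$ here. The next lemma is related to the Floquet theory of \cite{CLM}.

\begin{lem}\label{l:freq}
If $M\ge1$, and $|\Pi|\le M$ and $\#\phi\le2n$ on $[t-1/M,t]$, then $\Lambda_\phi(t)\le C_nM$.
\end{lem}

\begin{proof}
We claim that $X\ge c_n\Lambda_\phi$ when $\Lambda_\phi$ is large. By averaging, there is an arc $J$ of length $(2n+2)\pi\Lambda_\phi^{-1/2}$ on which $\|\phi_{xx}+\Lambda_\phi\phi\|_{L^2(J)}\le X\|\phi\|_{L^2(J)}$. Rescaling, we get a function $\psi$ on $[0,(2n+2)\pi]$ with $\|\psi\|_{L^2}=1$ and $\|\psi''+\psi\|_{L^2}\le X/\Lambda_\phi$. If $X/\Lambda_\phi$ were small, $\psi$ would be uniformly close to a sinusoid of norm near $1$, and would have at least $2n+1$ zeros. This proves the claim.

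By \eqref{e:freq}, $\Lambda_\phi'\le-c_n^2\Lambda_\phi^2+M^2$ whenever $\Lambda_\phi$ is large. Integrating over a time $1/M$ gives the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{p:1}}
Let $\#_\infty u_x=2k$. By Lemma \ref{l:freq}, $\Lambda(t)\le C_k\mathcal V(t)$ for large $t$. Take a regular sequence. Its shifts by multiples of $T$ are also regular, so the limit $U$ is constant in $x$ at all times.

The logarithmic derivative of $\|u_x\|$ is at most $C_k\mathcal V$ in absolute value. So, along a subsequence, $u_x(t_i+\cdot)/\|u_x(t_i)\|$ converges in $C_{\rm loc}(\R;C^1)$ to a nontrivial solution of \eqref{e:lin} with $\Pi=\Pi(t)$. After multiplication by a function of $t$, the limit solves the heat equation for all $t\in\R$, and it has $2k$ zeros by \eqref{e:limzero}. Lemma \ref{l:freq} bounds its quotient $\Lambda_\phi$ as $t\to-\infty$, so it contains only finitely many Fourier modes. The highest mode dominates as $t\to-\infty$ and the lowest as $t\to+\infty$. Hence both have order $k$.

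It follows that
\[
J_n=\int_{I_n}\big(|\Lambda-(k\pi/L)^2|+\osc V\big)\dif t
\]
tends to $0$ along $\{n:H_n\le M\}$, for every $M$. Also $J_n\le C_kH_n$ for large $n$. Birkhoff's theorem gives $\frac1n\sum_{1\le i\le n}J_i\to0$, and then \eqref{e:phi} gives $t^{-1}\log\varphi\to-\varrho_k$. Since $\varphi$ is bounded along regular sequences and $\varrho_k\ne0$, we have $\varrho_k>0$. As $\log m=o(t)$, the event $A_{\exp}$ occurs. \qed

\subsection{Proof of Proposition \ref{p:2}}
We work on $A_{\exp}$. Below, $\e>0$ and the implied constants are random, and $\e$ may decrease from line to line. Recall that $m^{\pm1}$, $K^{\pm1}$ and $\|u^{\pm1}\|_\infty$ are $\re^{o(t)}$.

{\bf (Step 1)} Let $\phi$ be $u_x$ or a nonzero difference of translates of $u$. Then $\psi=\phi/m^p$ solves
\begin{equation}\label{e:psi}
\psi_t=\psi_{xx}+(p-1)\psi+\Pi\psi,\qquad\|\Pi\|_\infty\le p\osc V=O(\re^{-\e t}).
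\end{equation}
By \eqref{e:freq}, $\Lambda_\psi$ is bounded, so $\rho=\limsup t^{-1}\log\|\psi\|$ is finite. Hence $\|\Pi\psi\|=O(\re^{\rho't})$ for some $\rho'<\rho$ different from all $-\varrho_j$. Solving \eqref{e:psi} mode by mode, we find that $\psi$ is a finite sum of solutions of the equation with $\Pi=0$, plus $O(\re^{\rho't})$. The sum is nonzero because $\rho'<\rho$. Thus, for some $n\ge0$,
\begin{equation}\label{e:asym}
\psi=\re^{-\varrho_nt}\big(e+O(\re^{-\e t})\big)\quad\text{in }L^2,
\end{equation}
where $e\ne0$ is a real function spanned by $\re^{\pm in\pi x/L}$.

Apply this to $u_x$ and recall that $u$ is even. We get $k\ge1$ and $c_k\ne0$ with
\begin{equation}\label{e:eta}
\eta:=u/m-1=m^{p-1}\re^{-\varrho_kt}\big(c_k\cos(k\pi x/L)+O(\re^{-\e t})\big)\quad\text{uniformly in }x.
\end{equation}
On $A_{\exp}$ we have $\varrho_k>0$, so $k>N\ge1$. Let $u_+=u(\cdot+2L/k)$ and $D=u_+-u$. Since $k(v)=1$, $D$ is nontrivial, and \eqref{e:asym} holds for $\psi=D/m^p$ with some $n$. The Fourier coefficients of $D$ at multiples of $k$ vanish, and $\|D\|\le C\|u_x\|$. Hence $n>k$.

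{\bf (Step 2)} For $\psi=D/m^p$, the potential in \eqref{e:psi} is
\begin{align*}
\Pi=K\frac{u_+^p-u^p}{u_+-u}-p\Gamma
&=p(p-1)Km^{p-1}\Big(\frac{\eta+\eta_+}2+O(\|\eta\|_\infty^2)\Big)\\
&=\re^{-\varrho_kt}\big(p(p-1)c_kF\cos(k\pi x/L)+O(\re^{-\e t})\big),
\end{align*}
where $F=Km^{2p-2}$. So mode $n-k$ satisfies
\[
\hat\psi_{n-k}'=-\varrho_{n-k}\hat\psi_{n-k}+\re^{-(\varrho_k+\varrho_n)t}\big(\tfrac12p(p-1)c_k\hat e_nF+O(\re^{-\e t})\big).
\]
By \eqref{e:asym}, $\re^{\varrho_{n-k}t}\hat\psi_{n-k}\to0$, so we may integrate from $+\infty$. Put $\gamma=\varrho_k+\varrho_n-\varrho_{n-k}>0$. Expressing $c_k$ and $\hat e_n$ through $\hat u_k$ and $\hat D_n$ by \eqref{e:eta} and \eqref{e:asym}, we obtain
\begin{equation}\label{e:antic}
Y_t-Q(Z_t)\to0,
\end{equation}
where
\[
Y_t=\int_t^\infty\re^{-\gamma(s-t)}F(s)\,\dif s,\qquad
Q(Z_t)=-\frac{m^p\hat D_{n-k}}{p(p-1)\,\hat u_k\hat D_n}.
\]
Here $Q$ is a function of the present state, set equal to $0$ where the denominator vanishes, while $Y_t$ depends on the future.

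{\bf (Step 3)} There are countably many pairs $(k,n)$, so we may fix one. By \eqref{e:antic}, L\'evy's law and the Markov property, the following holds for almost every path in $A_{\exp}$ with this pair. Along a regular sequence, $z_i=Z_{t_i}$ converges to some $z_\infty\in\M_0$, and
\[
\PP_{z_i}\big(|Y_0-Q(z_i)|\le1\big)\to1 .
\]
By Proposition \ref{p:H}(1), there is $M$ with $\PP_{z_i}(Y_0\le M)\ge\frac12$ for all $i$. So $|Q(z_i)|\le M+1$ for large $i$, and $\PP_{z_i}(Y_0>M+2)\to0$.

For a homogeneous solution, $m'=-m+Km^p$, so $F\ge m^{p-2}m'$. Starting from $z_\infty$, we can make $m(1)$ as large as we like by a choice of $K$. Hence some path gives $\int_0^1\re^{-\gamma s}F\,\dif s>M+2$. This persists for nearby paths and nearby initial states, so $\liminf\PP_{z_i}(Y_0>M+2)>0$. This contradiction proves the proposition. \qed

\subsection{Proof of Proposition \ref{p:3}}
Let $Z_{t_i}\to z_\infty=(U_0,\zeta_\infty)$ along a regular sequence, with $U_0=U(0)$ nonconstant.

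{\bf (Step 1)} Let $x_0$ be a critical point of $U_0$. Then $U_0(2x_0-x)-U_0(x)$ has a multiple zero at $x_0$. By \eqref{e:limzero}, applied to $u(2x_0-x)-u(x)$, it vanishes identically. Since $U_0$ is even, $2x_0$ is a period. Thus, with $k=k(U_0)$, the critical points of $U_0$ are exactly the multiples of $L/k$. By \eqref{e:limzero} applied to $u_x$, they are nondegenerate. If $k=1$, then $u(t_i)$ is monotone on $[0,L]$ for large $i$, and we are done.

Suppose $k\ge2$. The function $D=u(\cdot+2L/k)-u$ is nontrivial because $k(v)=1$. Let $\#_\infty D=2n$. We claim that $n\ge k$. Choose a time at which $D$ has $2n$ zeros, all simple. For small $h>0$, the function $u(\cdot+2L/k)-u(\cdot+h)$ has $2n$ zeros at that time, and so at most $2n$ afterwards. Along $t_i$ it converges to $U_0-U_0(\cdot+h)$. This limit is nonzero, has mean zero and has period $2L/k$, so it changes sign at least $2k$ times. The claim follows.

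{\bf (Step 2)} By Lemma \ref{l:freq}, along a subsequence $D(t_i)/\|D(t_i)\|$ converges uniformly to some $\phi\ne0$. It satisfies $\hat\phi_j=0$ whenever $k$ divides $j$. For a path $\omega$, let $\phi^\omega$ solve
\[
\phi^\omega_t=\phi^\omega_{xx}+(pV-1)\phi^\omega,\qquad\phi^\omega(0)=\phi,
\]
where $V$ is computed along $\Phi_t(z_\infty,\omega)$. We claim that there are no $\omega$ and $t>0$ for which $\phi^\omega(t)$ has fewer than $2n$ zeros, all simple.

Suppose there were. Restart the system from $Z_{t_i}$ with a path near $\omega$, for $i$ large. The potential in the equation for $D$ is then uniformly close to $pV-1$, because the solution from $z_\infty$ has period $2L/k$. So $D(t_i+t)/\|D(t_i)\|$ is $C^1$-close to $\phi^\omega(t)$ and has fewer than $2n$ zeros. Hence $\liminf_i\PP(\#_\infty D<2n\,|\,\F_{t_i})>0$. But $\#_\infty D=2n$ on our path. This contradicts L\'evy's law, which holds almost surely for all pairs $(k,n)$ at once.

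{\bf (Step 3)} Let $0<s<\|U_0\|_\infty^{1-p}$ and $t>0$. Choose a control with $\int_0^\e K=s/(p-1)$ and $K\le\e$ on $[\e,t]$. As $\e\to0$, the dynamics on $[0,\e]$ converges to the flow of $U'=U^p$ over the time $s/(p-1)$, and the dynamics afterwards converges to that of $u_t=u_{xx}-u$. Differentiating the flow of $U'=U^p$ in its initial value, we get
\[
\phi^\omega(t)\to\re^{-t}G_t\big[\phi\,(1-sU_0^{p-1})^{-p/(p-1)}\big]\quad\text{in }C^1 .
\]
If the lowest Fourier mode of the function in brackets had order $j<n$, the right side would have $2j$ zeros, all simple, for large $t$. Step 2 excludes this. Since $n\ge k$, all modes with $|j|<k$ of that function vanish, for all small $s$.

Expanding in $s$, we see that the same holds for $\phi\,U_0^{l(p-1)}$ for all $l\ge0$. Now $U_0$ is even, has period $2L/k$ and is strictly monotone on $[0,L/k]$. So $\cos(lk\pi x/L)$ is a uniform limit of polynomials in $U_0^{p-1}$. It follows that
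\[
\hat\phi_{j+lk}=-\hat\phi_{j-lk}\qquad\text{for }|j|<k,\ l\in\mathbb Z .
\]
Fix $0<j<k$ and put $b_l=\hat\phi_{j+lk}$. Using this identity for $j$ and for $j-k$ gives $b_l=-b_{-l}$ and $b_{l-1}=-b_{-l-1}$. Hence $b_{l+2}=b_l$, and $b_l=0$ because $b_l\to0$. The coefficients at multiples of $k$ also vanish, so $\phi=0$. This contradiction rules out $k\ge2$. \qed

\subsection{Proof of the main theorem}
\begin{proof}[Proof of Theorem \ref{t:main}]
Constant data are covered by Theorem \ref{t:mix}. Let $k=k(v)<\infty$. The solution stays even and $2L/k$-periodic, and its averages over $(0,L)$ and $(0,L/k)$ agree. So it solves \eqref{e:SGM} on $(0,L/k)$. On that interval the initial datum has $k(v)=1$, the number $\varrho_1$ is replaced by $\varrho_k$, and the classes $\M_1^\pm$ correspond to $\M_k^\pm$.

If $k>N$, Theorem \ref{t:short} gives (3). If $k\le N$, Theorem \ref{t:mix} and reflection give measures $\mu_k^\pm$ which attract all of $\M_k^\pm$. By Theorem \ref{t:sel} the solution enters one of these two invariant classes, and the Markov property gives (2).

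Finally, an invariant probability measure $\nu$ satisfies $\nu=\lim_{t\to\infty}\int P_t(z,\cdot)\,\nu(\dif z)$. By (2) and (3), it is a convex combination of $\mu_0$ and the $\mu_k^\pm$. These $2N+1$ measures are mutually singular. So they are exactly the extreme, that is ergodic, invariant measures.
\end{proof}

\section{Discussion and Outlook}
Theorem \ref{t:main} is one-dimensional and gives no rate of mixing. It also leaves out the resonant lengths, where some $\varrho_k$ vanishes and nonlinear terms must decide whether a random pattern exists. The restriction $p\le\alpha$ and the bound $\alpha<3$ enter through the Lyapunov function, while $p<3$ is also needed in Lemma \ref{l:univ}. We have not treated equality in the last condition of \eqref{e:A}, nor decided whether that condition is sharp when $q>\beta+1$.

In higher dimensions there is no zero number, and the brackets of Lemma \ref{l:dense} span only functions of $u$, up to the factor $|\nabla u|^2$. It would be interesting to know how the number of random patterns then depends on the shape of the domain. Another question is whether $\mu_1^\pm$ concentrate on a boundary spike or on an oscillating spike as $\sigma\to0$.

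\end{document}
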